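\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The hypergraph Moore bound beyond parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
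\maketitle

\begin{abstract}
The hypergraph Moore bound, conjectured by Feige and proved in 2026, says that a $k$-uniform hypergraph with $Cn(n/r)^{k/2-1}$ hyperedges has a nonempty subhypergraph with $O(r\log(en/r))$ hyperedges and all degrees even. We study the same trade-off when all degrees must be divisible by an integer $s$. Such a subhypergraph has minimum degree at least $s$, and for $s>2$ it cannot be obtained by subtracting one colliding walk from another.

We show that $Cn(n/r)^{k-1-k/s}$ hyperedges force such a subhypergraph of size $O(r\log(en/r))$ whenever $k\equiv0$ or $1\pmod s$. There is no logarithmic loss in the density, the exponent is optimal, and the case $s=2$ is Feige's conjecture for every $k$. For all $s\le k$ we obtain the dense end of the trade-off: $Cn^{k-k/s}$ hyperedges force such a subhypergraph of size $O(\log n)$.

The proof reduces these statements to the Erd\H{o}s--Rado sunflower conjecture, whose recently announced proof we use as a black box. With the earlier sunflower bounds, the same reduction loses a factor $\log^s n$ in the density.
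\end{abstract}

\section{Introduction}

How many hyperedges can a hypergraph have before it contains a small subhypergraph with all degrees divisible by $s$? Call a nonempty set of hyperedges an \emph{$s$-cover} if every vertex lies in a multiple of $s$ of them. Its \emph{size} is its number of hyperedges. In a graph, the minimal $2$-covers are the cycles, and the answer is given by the Moore bound of Alon, Hoory and Linial~\cite{AHL02}.

\medskip
\noindent\textbf{Hypergraph Moore bound.}
In a $k$-uniform hypergraph, $2$-covers are called even covers. They are the codewords of a low density parity check code, and they underlie the refutation witnesses for random 3SAT of Feige, Kim and Ofek~\cite{FKO06}. Naor and Verstra\"ete~\cite{NV08} studied them at densities near $n^{k/2}$. Feige~\cite{Fei08} conjectured that $Cn(n/r)^{k/2-1}$ hyperedges always force an even cover of size $O(r\log n)$.

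Guruswami, Kothari and Manohar~\cite{GKM22} proved this up to a polylogarithmic factor in the density, using the Kikuchi matrices of~\cite{WAM19}. Hsieh, Kothari and Mohanty~\cite{HKM23} reduced the loss to one logarithm. That logarithm was removed independently by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang~\cite{BKNPW26} and by Schmidhuber and Hastings~\cite{SH26}, the latter with covers of size $O(r\log(en/r))$.

\medskip
\noindent\textbf{Degrees divisible by $s$.}
A linear number of hyperedges forces an $s$-cover of \emph{some} size. This follows from bounds on the Davenport constant~\cite{Ols69,AGP94}, and it is how Alon, Friedland and Kalai~\cite{AFK84} found regular subgraphs. A small $s$-cover is in particular a small subhypergraph of minimum degree at least $s$, and these weaker objects have their own literature. Janzer, Sudakov and Tomon~\cite{JST22} determined, up to a polylogarithmic factor, the order of the smallest subgraph of average degree $s$ that a graph of given density must contain. Hunter, Janzer, Janzer and Sudakov~\cite{HJJS26} treated minimum degree in graphs. Kuang and Wang~\cite{KW26} treated average degree in hypergraphs, where the exponent $k-k/s$ appears.

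A random hypergraph with $n(n/r)^{k-1-k/s}$ hyperedges typically has no $s$-cover much smaller than $r$ (Appendix~\ref{app:lower}). The analogue of Feige's conjecture is therefore the following.

\begin{conjecture}[Moore bound modulo $s$]\label{conj:main}
Let $2\le s\le k$. There is $C=C(k,s)$ such that, for all $1\le r\le n$, every $k$-uniform hypergraph with $n$ vertices and at least $Cn(n/r)^{k-1-k/s}$ hyperedges has an $s$-cover of size at most $Cr\log(en/r)$.
\end{conjecture}

\subsection{Our results}

A \emph{sunflower with $s$ petals} is a collection of $s$ distinct sets whose pairwise intersections all coincide. Let $\sigma_s(L)$ be the least $\sigma\ge1$ such that, for every positive integer $w\le L$, every family of more than $\sigma^w$ sets of size at most $w$ contains such a sunflower. Padding with private elements shows that ``at most $w$'' and ``exactly $w$'' give the same quantity. Trivially $\sigma_2(L)=1$. We quote two bounds.

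\begin{fact}[Sunflower bounds]\label{fact:sunflower}
For every fixed $s\ge2$:
\begin{enumerate}
\item[(a)] $\sigma_s(L)=O(\log(2L))$ \textup{\cite{ALWZ21,BCW21}};
\item[(b)] $\sigma_s(L)=O(1)$ \textup{\cite{Ope26}}.
\end{enumerate}
\end{fact}

Part (b) is the conjecture of Erd\H{o}s and Rado~\cite{ER60}. Its proof is in a recent preprint, reported in~\cite{SF26}, which we have not checked. The next two theorems use it for $s\ge3$.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:main} holds whenever $k\equiv0$ or $1\pmod s$.
\end{theorem}

\begin{theorem}\label{thm:dense}
For all $2\le s\le k$ there is $C$ such that, for every $K\ge2$, every $k$-uniform hypergraph with $n$ vertices and at least $CKn^{k-k/s}$ hyperedges has an $s$-cover of size at most $C(1+\log n/\log K)$.
\end{theorem}

In particular, $n^{k-k/s+\varepsilon}$ hyperedges force an $s$-cover of size $O(1/\varepsilon)$ once $n$ is large. Both theorems are special cases of the following statement, which depends on neither part of Fact~\ref{fact:sunflower}.

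\begin{theorem}\label{thm:master}
Let $2\le s\le k$, and let $\rho\in\{0,\dots,s-1\}$ be the residue of $k$ modulo $s$. There is $C=C(k,s)$ with the following property. Let $1\le r\le n$ and $K\ge2$, and put
\[
L=C\Bigl(1+\frac{r\log(en/r)}{\log K}\Bigr).
\]
Every $k$-uniform hypergraph with $n$ vertices and
\[
m\ \ge\ CK\,\sigma_s(L)^s\; r^{\max\{\rho,1\}}\Bigl(\frac nr\Bigr)^{k-k/s}
\]
hyperedges has an $s$-cover of size at most $L$.
\end{theorem}

With Fact~\ref{fact:sunflower}(b), taking $K=2$ gives Theorem~\ref{thm:main} and taking $r=1$ gives Theorem~\ref{thm:dense}. With Fact~\ref{fact:sunflower}(a) instead, both hold with an extra factor $\log^s n$ in the number of hyperedges.

These results fall short of a complete theory in three ways. For $\rho\ge2$ we reach the conjectured density only when $r$ is bounded. We prove no upper bound for $s>k$. Finally, we do not close the gap of $\log(en/r)$ between our covers and the random construction; for $s=2$ we recover the bound of~\cite{SH26}, with constants depending on $k$, and do not improve it.

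\paragraph{Key ideas.}
For a set $F$ of hyperedges, let $\partial F\in\Z_s^n$ be its degree sequence modulo $s$. For $s=2$, any two sets with the same $\partial F$ give a cover. For larger $s$, their difference has negative coefficients and is of no use. A sunflower of $s$ such sets does work: its petals are disjoint and have equal degree sequences modulo $s$, so their union is an $s$-cover. Thus we need $C^w$ sets of size $w\approx r\log(en/r)$ whose vectors $\partial F$ have only $O(r)$ nonzero entries. A related last step, combining a few of many nearly good subgraphs, is used for minimum degree in~\cite{HJJS26}.

We generate these sets by walking on the sparse vectors of $\Z_s^n$, a state space used for Kikuchi matrices over larger fields in~\cite{KM25}. The walk may add a hyperedge that it does not hold, or remove one that it does, but it cannot choose which. We therefore use a hyperedge only at states where every residue appears on it equally often. Both directions then preserve the size of the support.

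When $s\nmid k$, we move $s$ hyperedges with a common center together. The walk may hold only some of these, and we resolve this by \emph{exchanging} held hyperedges for the others. Exchanges need the parts outside the center to have size divisible by $s$. We choose our decomposition so that every piece where this could fail has polynomially more room than it needs.

The overall scheme of passing to a core and growing balls in it is that of~\cite{BKNPW26}. The lift that remembers the hyperedges held, and the charging argument on windows that controls it, are adapted from~\cite{SH26}. The hypergraph decomposition and the deletion process are adapted from~\cite{GKM22,HKM23}.

\paragraph{Organization.}
Section~\ref{sec:warmup} sets up the argument and treats the case $s\mid k$. Section~\ref{sec:general} treats the other residues. Section~\ref{sec:applications} gives two consequences, and Appendix~\ref{app:lower} gives the random construction.

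\section{Warm-up: the modulus divides the arity}\label{sec:warmup}

Throughout, $k$ and $s$ are fixed. Implicit constants in $O(\cdot)$, $\Theta(\cdot)$ and $\gtrsim$ depend only on them, and not on the constant $C$ of Theorem~\ref{thm:master}. We write $\1_T\in\Z_s^n$ for the indicator vector of $T\subseteq[n]$, so that $\partial F=\sum_{e\in F}\1_e$.

\subsection{Two ways to find a cover}\label{sec:setup}

This subsection applies to every residue $\rho$. The first way to find a cover is to find many hyperedges on few vertices. Put $D=s^2$.

\begin{fact}\label{fact:davenport}
For $v\ge1$, every sequence of $Dv$ elements of $\Z_s^v$ has a nonempty subsequence with sum zero.
\end{fact}

Indeed, by~\cite[Theorem 1.1]{AGP94}, length $s(1+\ln(|G|/s))$ suffices in any finite abelian group $G$ of exponent $s$.

Let $\cH$ satisfy the hypothesis of Theorem~\ref{thm:master}. Fix a large constant $X_0=X_0(k,s)\ge4$, and set
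\[
\ell=\Bigl\lceil\frac{r}{2X_0}\Bigr\rceil+2ks=\Theta(r),
\qquad X=\frac n\ell .
\]
If $X<X_0$, then $n<2X_0(2ks+1)$. Since $k-k/s\ge1$, we have $m\ge Cn$, so Fact~\ref{fact:davenport} gives an $s$-cover of size at most $Dn=O(1)$. We may therefore assume $X\ge X_0$.

The \emph{states} are the elements of
\[
\Omega=\{S\in\Z_s^n:\ |\supp S|=\ell\},
\qquad N=|\Omega|\le(esX)^\ell .
\]
We put
\[
\sigma=\sigma_s(L),\qquad
t=\Bigl\lfloor\frac{\log N}{\log K}\Bigr\rfloor+1,\qquad
M=\frac{m}{\ell^{\max\{\rho,1\}}X^{k-k/s}} .
\]
Then $K^t>N$ and $t=O(1+r\log(en/r)/\log K)$. For $C$ large enough,
\begin{equation}\label{eq:parameters}
L\ge s^2kDt
\qquad\text{and}\qquad
M\gtrsim CK\sigma^s .
\end{equation}
\emph{Until the end of Section~\ref{sec:general}, we assume for a contradiction that $\cH$ has no $s$-cover of size at most $L$.} The second way to find a cover, by a sunflower, gives the bound that we will contradict.

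\begin{lemma}\label{lem:few-sets}
For every state $S_0$, fewer than $(K\sigma^s)^t$ sets $F\subseteq\cH$ satisfy $|F|\le st$ and $S_0+\partial F\in\Omega$.
\end{lemma}

\begin{proof}
Otherwise, since $K^t>N$, more than $\sigma^{st}$ of these sets have the same vector $\partial F$. Among them is a sunflower $F_1,\dots,F_s$; let $Y$ be its common intersection. The sets $F_i\setminus Y$ are disjoint, at most one is empty, and they all have the same image under $\partial$. Their union is an $s$-cover of size at most $s^2t\le L$.
\end{proof}

We will also use two elementary observations.

\begin{observation}[Random states]\label{obs:probability}
Let $S$ be uniform in $\Omega$, and let $T\subseteq[n]$ have size at most $ks$.
\begin{enumerate}
\item[(i)] If $a\in\Z_s^T$ has $j$ nonzero entries, then $\Pr[S|_T=a]\gtrsim X^{-j}$.
\item[(ii)] Conditioned on $S|_T$, any $j$ given coordinates outside $T$ are all nonzero with probability at most $(2/X)^j$.
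\end{enumerate}
\end{observation}

\begin{proof}
Write $z=|T|-j$. In terms of falling factorials, the probability in (i) is
\[
(s-1)^{-j}\frac{(\ell)_j\,(n-\ell)_z}{(n)_{j+z}}\ \ge\ (2s)^{-ks}X^{-j},
\]
because $\ell\ge2ks$ and $n\ge4\ell$. In (ii), the support outside $T$ is a uniformly random set of a fixed size at most $\ell$, among at least $n/2$ coordinates.
\end{proof}

Our Kikuchi hypergraphs have vertex set $\Omega$. We call their hyperedges \emph{blocks}. Each block carries a label, and blocks with different labels count as different.

\begin{observation}[Cores]\label{obs:core}
A family of at least $\Delta N>0$ blocks has a nonempty subfamily in which every state that lies in some block lies in at least $\Delta$ blocks.
\end{observation}

\begin{proof}
While some state lies in at least one and fewer than $\Delta$ blocks, discard those blocks. Each state is used at most once, so fewer than $\Delta N$ blocks are discarded.
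\end{proof}

We call this subfamily a \emph{core of degree $\Delta$}, and the states in its blocks \emph{core states}.

\subsection{Proof when the modulus divides the arity}\label{sec:divisible}

Suppose $s\mid k$. For each $e\in\cH$, fix a map $a_e:e\to\Z_s$ that takes every value $k/s$ times.

\begin{definition}[Kikuchi hypergraph]
A hyperedge $e$ is \emph{aligned} with a state $S$ if $S|_e-a_e$ is constant. In that case, $\{S+j\1_e:j\in\Z_s\}$ is a block with label $e$.
\end{definition}

Every vector in this block has exactly $k/s$ zeros on $e$, so it is again a state. The blocks with label $e$ partition the states aligned with $e$. By Observation~\ref{obs:probability}(i), there are $\gtrsim mX^{-(k-k/s)}N=M\ell N$ blocks. Hence there is a core of degree $\Delta\gtrsim M\ell$.

Fix a core state $S_0$ and write $S_F=S_0+\partial F$. The \emph{lifted graph} has a vertex for each $F\subseteq\cH$ such that $S_F$ is a core state. It joins $F$ to $F\mathbin\triangle\{e\}$ whenever $S_F$ lies in a core block with label $e$. Both $S_F+\1_e$ and $S_F-\1_e$ lie in that block. So the lifted graph is well defined and undirected, and its minimum degree is at least $\Delta$. On small sets, however, it is sparse.

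\begin{lemma}\label{lem:sparse}
Let $\cA$ be a family of vertices of the lifted graph, each of size at most $t$. Then $\cA$ spans at most $(2+kD)\ell\,|\cA|$ edges.
\end{lemma}

The theorem follows by comparing these two properties.

\begin{proof}[Proof of Theorem~\ref{thm:master} for $s\mid k$, by Lemma~\ref{lem:sparse}]
Let $\cA_i$ be the ball of radius $i$ around $\emptyset$. Its members have size at most $i$. At least $\Delta|\cA_i|/2$ edges meet $\cA_i$, and they all lie inside $\cA_{i+1}$. So for $i<t$,
\[
|\cA_{i+1}|\ \ge\ \frac{\Delta}{2(2+kD)\ell}\,|\cA_i|\ \ge\ K\sigma^s|\cA_i|,
\]
where the last step uses~\eqref{eq:parameters} with $C$ large. Thus $|\cA_t|\ge(K\sigma^s)^t$, contradicting Lemma~\ref{lem:few-sets}.
\end{proof}

The proof of Lemma~\ref{lem:sparse} follows~\cite{SH26}, with Fact~\ref{fact:davenport} in place of linear independence.

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
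Let $W\subseteq[n]$ have size at most $kt$. By Fact~\ref{fact:davenport} and~\eqref{eq:parameters}, every nonempty $W'\subseteq W$ contains fewer than $D|W'|$ hyperedges. So some vertex of $W'$ lies in at most $kD$ of them. Removing such vertices one at a time assigns to each hyperedge $e\subseteq W$ a vertex $\phi_W(e)\in e$, with no vertex used more than $kD$ times. Fix one such assignment for each $W$.

Consider an edge $\{F_0,F_1\}$ inside $\cA$, where $F_1=F_0\cup\{e\}$. Let $W$ be the set of vertices covered by $F_0$. We charge this edge to a pair $(F,v)$ with $F\in\{F_0,F_1\}$.
\begin{itemize}
\item \textbf{Some $v\in e$ lies outside $W$.} Then $S_{F_1}(v)=S_0(v)+1$, so $v\in\supp S_0\cup\supp S_{F_1}$. Charge the edge to $(F_1,v)$. This pair determines $e$, the only member of $F_1$ containing $v$. So each $F$ receives at most $2\ell$ such charges.

\item \textbf{$e\subseteq W$.} Then $F_0$ and $F_1$ both cover exactly $W$. Let $v=\phi_W(e)$. Since $S_{F_1}(v)\ne S_{F_0}(v)$, one of the two sets, say $F$, has $v\in\supp S_F$. Charge the edge to $(F,v)$. This pair determines $W$ and leaves at most $kD$ choices for $e$. So each $F$ receives at most $kD\ell$ such charges.\qedhere
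\end{itemize}
\end{proof}

\subsection{Overview of the remaining cases}

If $s\nmid k$, the residues cannot appear equally often on a hyperedge. We instead take $s$ hyperedges with a common \emph{center}, which cancels modulo $s$. If the center has $\rho$ vertices, the rest of each hyperedge has size divisible by $s$ and can be aligned as before.

A hyperedge now belongs to many such groups, so the walk may meet a group of which it holds only a part. For $s=2$, toggling the whole group still cancels the center. For $s>2$ it need not. We also cannot simply avoid these groups. The walk holds about $\ell\log X$ hyperedges but has only about $M\ell$ moves, so avoidance would cost a logarithm. Instead, we replace the held part by any other part of the same size. This leaves the center unchanged, and each hyperedge stays aligned because it was aligned separately.

High codegrees force larger centers, for which separate alignment may be impossible. We use such a center only when its codegree exceeds what is needed by a power of $X$. That surplus pays for avoidance.

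\section{The modulus does not divide the arity}\label{sec:general}

We now prove Theorem~\ref{thm:master} for $1\le\rho\le s-1$, keeping the notation and the assumption of Section~\ref{sec:setup}. Write
\[
f=\lfloor k/s\rfloor\ge1,\qquad p=sf=k-\rho .
\]
The proof has four steps.
\begin{itemize}
\item \textbf{Hypergraph decomposition.} We group most hyperedges into bundles with a common center and controlled codegrees.
\item \textbf{Block deletion.} We define a Kikuchi hypergraph and prune it so that each bundle contributes $O(1)$ blocks at each state.
\item \textbf{Large centers.} If the centers have more than $\rho$ vertices, a greedy walk produces enough sets.
\item \textbf{Centers of size $\rho$.} Otherwise we prove a version of Lemma~\ref{lem:sparse} that allows exchanges.
\end{itemize}

\paragraph{Hypergraph decomposition.}
Define
\[
\tau_q=(2sk)^q\lceil X\rceil^{\max\{q-f,0\}}\quad(0\le q<p),
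\qquad
\tau_p=\bigl\lceil X^{p-k/s}\bigr\rceil .
\]
We have $p-1-f\ge0$ and $p-k/s\ge(p-1-f)+1/s$. So, for $X_0$ large enough,
\begin{equation}\label{eq:thresholds}
\tau_q\ge2sk\,\tau_{q-1}\quad(1\le q\le p),
\qquad
\tau_q=O\bigl(X^{\max\{q-f,0\}}\bigr)\quad(0\le q\le p).
\end{equation}

\begin{algorithm}\label{alg:decomposition}
For $q=1,2,\dots,p$ in turn, repeat the following while possible. Find a set $U$ of $k-q$ vertices contained in at least $\tau_q$ remaining hyperedges. Remove exactly $\tau_q$ of these, and call them a \emph{bundle of type $q$} with \emph{center} $U$.
\end{algorithm}

For a hyperedge $e$ in a bundle with center $U$, we call $\wt e=e\setminus U$ its \emph{residual}.

\begin{observation}\label{obs:codegree}
In a bundle of type $q$, a set of $j\le q$ vertices is contained in at most $\tau_{q-j}$ residuals.
\end{observation}

\begin{proof}
This is clear for $j=0$ and $j=q$. Otherwise, stage $q-j$ ended before the bundle was formed. From then on, every set of $k-q+j$ vertices lay in fewer than $\tau_{q-j}$ remaining hyperedges.
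\end{proof}

At the end, at most $n^\rho\tau_p\le2\ell^\rho X^{k-k/s}\le m/2$ hyperedges remain. So for some $q$, the bundles of type $q$ contain at least $m/(2k)$ hyperedges in total. Fix this $q$ and let $\cH'$ be the union of these bundles. From now on, we consider only them.

A \emph{star} is a set $g$ of $s$ hyperedges from one bundle whose residuals are pairwise disjoint. Let $T_g$ be the union of these residuals, so $\partial g=\1_{T_g}$ and $|T_g|=sq$. When the members of a star are chosen one at a time, at most $(s-1)q\tau_{q-1}\le\tau_q/2$ hyperedges are excluded at each step. Each bundle therefore contains at least $(\tau_q/2)^s/s!$ stars, and
\begin{equation}\label{eq:stars}
\#\{\text{stars}\}\ \gtrsim\ m\,\tau_q^{\,s-1}.
\end{equation}

\paragraph{Kikuchi hypergraph for stars.}
The blocks depend on whether $q=p$.

\begin{definition}\label{def:blocks}
\leavevmode
\begin{itemize}
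\item Suppose $q=p$. For each $e\in\cH'$, fix $a_e:\wt e\to\Z_s$ taking every value $f$ times. A star $g$ is \emph{aligned} with $S$ if $S|_{\wt e}-a_e$ is constant for each $e\in g$, where the constant may depend on $e$. The block through $S$ with label $g$ is then
\[
\Bigl\{S+\sum_{e\in g}j_e\1_{\wt e}\ :\ j_e\in\Z_s,\ \sum_{e\in g}j_e=0\Bigr\}.
\]
\item Suppose $q<p$. List $T_g$ one residual after another, and let $a_g(v)$ be the position of $v$ modulo $s$. A star $g$ is \emph{aligned} with $S$ if $S|_{T_g}-a_g$ is constant. The block through $S$ with label $g$ is then $\{S+j\,\partial g:j\in\Z_s\}$.
\end{itemize}
\end{definition}

In both cases, every vector in the block has exactly $q$ zeros on $T_g$, so it is a state. The blocks with label $g$ partition the states aligned with $g$ into parts of equal size at most $s^s$. By Observation~\ref{obs:probability}(i), each star labels $\gtrsim X^{-(s-1)q}N$ blocks.

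Call $e\in\cH'$ \emph{active} at $S$ if $S$ has at most $f$ zeros on $\wt e$. Since $\lceil q/s\rceil\le f$, all members of an aligned star are active.

\paragraph{Block deletion process.}
For a constant $A$ chosen below, we prune as follows.
\begin{quote}
Delete a block with label $g$ if, at some state of that block, more than $A$ hyperedges of the bundle containing $g$ are active.
\end{quote}

\begin{claim}\label{claim:deletion}
There is $A=A(k,s)$ such that, for every star $g$, at most half of the blocks with label $g$ are deleted.
\end{claim}

\begin{proof}
Let $S$ be uniform among the states aligned with $g$, and condition on $S|_{T_g}$. Fix $T\subseteq T_g$ of size $j\le q$, and put $b=\max\{q-j-f,0\}$. By Observation~\ref{obs:codegree} and~\eqref{eq:thresholds}, the bundle has $O(X^b)$ hyperedges $e$ with $\wt e\cap T_g=T$.

Such a hyperedge is active only if at least $b$ vertices of $\wt e\setminus T_g$ lie in $\supp S$. By Observation~\ref{obs:probability}(ii), this has probability $O(X^{-b})$. Summing over the at most $2^{ks}$ sets $T$, the expected number of active hyperedges in the bundle is at most a constant $A_0$.

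By Markov's inequality, at most an $A_0/A$ fraction of the aligned states cause a deletion. So at most an $s^sA_0/A$ fraction of the blocks are deleted, and we take $A=2s^sA_0$.
\end{proof}

By~\eqref{eq:stars}, Claim~\ref{claim:deletion} and Observation~\ref{obs:core}, the surviving blocks have a core of degree $\Delta\gtrsim m(\tau_q/X^q)^{s-1}$. For $q=p$ we have $\tau_q/X^q\ge X^{-k/s}$. For $q<p$ we have $\tau_q/X^q\ge X^{-f}=X^{-k/s+\rho/s}$. Since $m\ge M\ell X^{k-k/s}$ and $\rho(s-1)/s\ge1/2$, this gives
\begin{equation}\label{eq:degree}
\Delta\gtrsim M\ell\quad\text{if }q=p,
\qquad\qquad
\Delta\gtrsim M\ell\sqrt X\quad\text{if }q<p .
\end{equation}
Call a star \emph{available} at $S$ if it labels a core block containing $S$. At least $\Delta$ stars are available at each core state. The deletion rule ensures the following.

\begin{observation}\label{obs:contention}
At any state, each bundle contains at most $A^s$ available stars.
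\end{observation}

As before, fix a core state $S_0$ and write $S_F=S_0+\partial F$.

\paragraph{Large centers.}
Here the factor $\sqrt X$ in~\eqref{eq:degree} lets us use a new bundle at every step.

\begin{proof}[Proof of Theorem~\ref{thm:master} when $q<p$]
We have $t\le1+\log_2N=O(\ell\sqrt X)$. By~\eqref{eq:parameters} and~\eqref{eq:degree}, taking $C$ large gives
\[
\frac{\Delta}{2t}\ \ge\ \max\{A^s,\ K\sigma^s\}.
\]
Start with $F=\emptyset$. For $t$ steps, add to $F$ a star that is available at $S_F$ and lies in a bundle not yet used. The vector $S_F$ remains a core state. By Observation~\ref{obs:contention}, each step has at least $\Delta-tA^s\ge\Delta/2$ choices.

The final set $F$ determines its $t$ stars, because they lie in different bundles. So we obtain at least $(\Delta/2)^t/t!\ge(K\sigma^s)^t$ different sets of size $st$. This contradicts Lemma~\ref{lem:few-sets}.
\end{proof}

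\paragraph{Exchanges for centers of size $\rho$.}
From now on $q=p$. Let $\cF$ be the family of sets $F\subseteq\cH'$ such that $S_F$ is a core state and $F$ meets every bundle in a multiple of $s$ hyperedges. Then $\emptyset\in\cF$. For every $F\in\cF$, the centers cancel:
\begin{equation}\label{eq:centers}
S_F=S_0+\sum_{e\in F}\1_{\wt e}.
\end{equation}

\begin{definition}[Cells]
Let $F\in\cF$, and let $g$ be a star available at $S_F$. The \emph{cell} $Q(F,g)$ consists of all $F'\subseteq\cH'$ with
\[
F'\setminus g=F\setminus g
\qquad\text{and}\qquad
|F'\cap g|\equiv|F\cap g|\pmod s .
\]
\end{definition}

\begin{observation}\label{obs:cells}
Every cell $Q=Q(F,g)$ has at most $2^s$ members and satisfies the following.
\begin{enumerate}
\item[(i)] If $F'\in Q$, then $F'\in\cF$, the star $g$ is available at $S_{F'}$, and $Q(F',g)=Q$.
\item[(ii)] Each $e\in g$ belongs to some members of $Q$ but not to all. In particular, $Q$ determines $g$.
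\end{enumerate}
\end{observation}

\begin{proof}
For (i), we have $S_{F'}-S_F=\sum_{e\in g}j_e\1_e$ with $\sum_e j_e=0$ in $\Z_s$. The center cancels, so $S_{F'}$ lies in the block through $S_F$ with label $g$. The number of hyperedges held in each bundle is unchanged modulo $s$.

For (ii), let $j=|F\cap g|$. If $0<j<s$, then $F'\cap g$ ranges over all $j$-element subsets of $g$. Otherwise it takes the values $\emptyset$ and $g$.
\end{proof}

The next lemma replaces Lemma~\ref{lem:sparse}.

\begin{lemma}\label{lem:few-cells}
Let $\cA\subseteq\cF$ consist of sets of size at most $st$. Then $O(\ell\,|\cA|)$ cells are contained in $\cA$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:master} when $q=p$, by Lemma~\ref{lem:few-cells}]
Let $\cA_0=\{\emptyset\}$, and let $\cA_{i+1}$ be the union of all cells that meet $\cA_i$. The members of $\cA_i$ lie in $\cF$ and have size at most $si$. By Observation~\ref{obs:cells}, each lies in at least $\Delta$ different cells. So at least $\Delta|\cA_i|/2^s$ cells are contained in $\cA_{i+1}$.

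For $i<t$, Lemma~\ref{lem:few-cells} and~\eqref{eq:degree} give $|\cA_{i+1}|\gtrsim M|\cA_i|$. By~\eqref{eq:parameters} with $C$ large, $|\cA_t|\ge(K\sigma^s)^t$. This contradicts Lemma~\ref{lem:few-sets}.
\end{proof}

A small set of vertices may contain very many residuals from different bundles. So we cannot assign every hyperedge to a vertex as we did in Lemma~\ref{lem:sparse}. Thanks to Observation~\ref{obs:cells}(ii), it suffices to assign one hyperedge of each star. Put $\Lambda=2skD$.

\begin{claim}\label{claim:assignment}
Let $W\subseteq[n]$ have size at most $kst$, and let $E_W=\{e\in\cH':\wt e\subseteq W\}$. Some of the hyperedges $e\in E_W$ can each be assigned to a vertex of $\wt e$ so that no vertex receives more than $\Lambda$ hyperedges and every star $g\subseteq E_W$ contains an assigned hyperedge.
\end{claim}

\begin{proof}
Start with $E=E_W$, and apply the following rules while possible.
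\begin{enumerate}
\item If a vertex $v$ lies in the residuals of between $1$ and $\Lambda$ members of $E$, assign these members to $v$ and remove them.
\item If a bundle has between $1$ and $s-1$ members in $E$, remove them without assigning them.
\end{enumerate}
Suppose the process stops with $E\ne\emptyset$, and let $W'$ be the union of the remaining residuals. Since rule 1 does not apply, $|E|\ge\Lambda|W'|/k$. Since rule 2 does not apply, $E$ contains at least $|E|/(2s)\ge D|W'|$ disjoint groups, each consisting of $s$ hyperedges from one bundle.

The image of each group under $\partial$ is supported on $W'$. Applying Fact~\ref{fact:davenport} to $D|W'|$ of the groups gives an $s$-cover of size at most $sD|W'|\le s^2kDt\le L$. This is impossible, so the process ends with $E=\emptyset$.

Rule 1 is applied to each vertex at most once. Also, while all $s$ members of a star remain, rule 2 does not apply to their bundle. So the first member of the star to be removed is assigned.
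\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few-cells}]
Fix one assignment from Claim~\ref{claim:assignment} for each $W$. Write $W(F)=\bigcup_{e\in F}\wt e$. Let $Q\subseteq\cA$ be a cell with star $g$. All its members have the same part $F_0$ outside $g$. We charge $Q$ to a pair $(F,v)$ with $F\in Q$.
\begin{itemize}
\item \textbf{Some $e\in g$ has a vertex $v\in\wt e\setminus W(F_0)$.} Choose $F\in Q$ containing $e$, and charge $Q$ to $(F,v)$. The residuals of $g$ are disjoint, so $e$ is the only member of $F$ whose residual contains $v$. Thus $(F,v)$ determines $e$. By~\eqref{eq:centers}, $S_F(v)=S_0(v)+1$, so $v\in\supp S_0\cup\supp S_F$.

\item \textbf{All residuals of $g$ lie in $W=W(F_0)$.} Then $W(F)=W$ for every $F\in Q$. Some $e\in g$ is assigned to a vertex $v\in\wt e$ in the assignment for $W$. By~\eqref{eq:centers} and Observation~\ref{obs:cells}(ii), $S_F(v)$ takes two different values as $F$ ranges over $Q$. Choose $F\in Q$ with $v\in\supp S_F$, and charge $Q$ to $(F,v)$. This pair determines $W$ and leaves at most $\Lambda$ choices for $e$.
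\end{itemize}
In both cases, $g$ is available at $S_F$ and lies in the bundle of $e$. Given $F$ and $e$, Observation~\ref{obs:contention} leaves at most $A^s$ choices for $g$, and then $Q=Q(F,g)$ is determined. So each $F\in\cA$ receives at most $(2+\Lambda)A^s\ell$ charges.
\end{proof}

This completes the proof of Theorem~\ref{thm:master}.

\section{Short zero sums and small cores}\label{sec:applications}

We record two consequences of Theorem~\ref{thm:main}. In both, $2\le s\le k$ and $k\equiv0$ or $1\pmod s$. The first is a version of the Davenport bound for sparse vectors that controls the length of the zero sum.

\begin{corollary}[Short zero sums]
Let $G$ be a finite abelian group of exponent $s$. There is $C=C(k,G)$ such that the following holds for all $1\le r\le n$. Every sequence of at least $Cn(n/r)^{k-1-k/s}$ vectors in $G^n$, each with at most $k$ nonzero entries, has a nonempty subsequence with sum zero and length at most $Cr\log(en/r)$.
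\end{corollary}

\begin{proof}
If a vector occurs $s$ times, its copies sum to zero. Otherwise, keep one copy of each vector, losing a factor of at most $s$. Represent a vector $x$ with $j$ nonzero entries by the pairs $(i,x_i)$ with $x_i\ne0$, together with the first $k-j$ of $k$ fixed dummy vertices. This gives a $k$-uniform hypergraph on $(|G|-1)n+k$ vertices. In an $s$-cover, each pair $(i,x_i)$ occurs a multiple of $s$ times, so the corresponding vectors sum to zero. Now apply Theorem~\ref{thm:main}.
\end{proof}

The second may be compared with the bounds of the form $nd^{-\alpha}(\log d)^{O(1)}$ for average degree in~\cite{JST22,KW26}. For our values of $k$ and $s$, it gives minimum degree with a single logarithm.

\begin{corollary}[Small subhypergraphs of large minimum degree]
Suppose also that $k\ge3$, and let $\alpha=1/(k-1-k/s)$. There is $C=C(k,s)$ such that the following holds for $C\le d\le n^{1/\alpha}$. Every $k$-uniform hypergraph with $n$ vertices and $dn$ hyperedges has a subhypergraph on at most $Cnd^{-\alpha}\log d$ vertices in which every degree is a positive multiple of $s$.
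\end{corollary}

\begin{proof}
Let $C_1\ge1$ be the constant of Theorem~\ref{thm:main}, and apply that theorem with $r=n(C_1/d)^\alpha\in[1,n]$. Keep the resulting $s$-cover and the vertices that it covers.
\end{proof}

\appendix
\section{The random construction}\label{app:lower}

The following standard first moment calculation shows that the size in Theorem~\ref{thm:main} is optimal up to the factor $\log(en/r)$. Taking $r$ to be a large constant shows that the exponent $k-k/s$ in Theorem~\ref{thm:dense} is optimal.

\begin{proposition}
Let $k,s\ge2$ satisfy $\gamma:=k-1-k/s>0$. For every $B\ge1$ there is $c>0$ such that the following holds for all large $n$ and all $1\le r\le n$. Some $k$-uniform hypergraph with $n$ vertices and at least $Bn(n/r)^\gamma$ hyperedges has no $s$-cover of size at most $cr$.
\end{proposition}

\begin{proof}
Let $m=Bn(n/r)^\gamma$. Include each $k$-set independently with probability
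\[
\pi=2m\Big/\binom nk=O\bigl(Bn^{-k/s}r^{-\gamma}\bigr),
\]
which is less than $1$ for large $n$. By Chebyshev's inequality, there are at least $m$ hyperedges with probability $1-o(1)$.

An $s$-cover of size $j\le cr$ covers at most $v=\lfloor kj/s\rfloor$ vertices, and $v\le n$ when $c$ is small. So the probability that one exists is at most
\[
\binom nv\binom{v^k}{j}\pi^j
\ \le\ \Bigl(O(1)\,(n/j)^{k/s}j^{k-1}\pi\Bigr)^j
\ \le\ \Bigl(O(B)\,(j/r)^\gamma\Bigr)^j .
\]
For $c$ small enough, these bounds sum to less than $1/2$ over $1\le j\le cr$.
\end{proof}

\end{document}
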